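\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\L}{{\mathcal L}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}
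\DeclareMathOperator{\Inv}{Inv}

\title[The virtual characterization of accessibility]{A short proof of the virtual characterization of enriched accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lack and Tendas characterized the accessible, accessibly embedded subcategories of an accessible $\V$-category by means of {\em virtual reflectivity} and {\em virtual orthogonality}. We give a short proof of their theorem in its full generality. Both flatness of a weight and virtual orthogonality ask that a set of maps be invertible, and one Skolem hull argument about sets deals with the two at once. The proof uses no sketches, and assumes no theorem about accessible categories, ordinary or enriched.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Accessible categories enriched over a locally presentable base $\V$ go back to Borceux, Quinteiro, and Rosick\'y \cite{BQ96,BQR98}, who showed that they are the $\V$-categories of models of sketches. More recently Lack and Tendas \cite{LT} found a description closer to that of locally presentable categories, in which reflectivity and orthogonality are weakened by allowing small $\V$-functors in place of representable ones.

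A full subcategory $J\colon\A\hookrightarrow\K$ is {\em virtually reflective} when all the $\V$-functors $\K(X,J-)\colon\A\to\V$ are small. It is a {\em virtual orthogonality class} when it consists of the objects at which a given set of $\V$-natural transformations $P\to\K(X,-)$, each with small domain, become invertible. The main theorem of \cite{LT}, which is Theorem~4.32 there, is the following.

\begin{teo}[\ref{main}]
Let $\A$ be a replete full subcategory of an accessible $\V$-category $\K$. Then these conditions on $\A$ are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item it is accessibly embedded in $\K$, and is itself accessible;
\item it is accessibly embedded in $\K$, and is virtually reflective there;
\item it is a virtual orthogonality class in $\K$.
\end{enumerate}
\end{teo}

We know of no proof other than the original one, whose results are used as input in the sequel \cite{LT24}. Its length has two sources.
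\begin{enumerate}\setlength\itemsep{0.25em}
\item[(a)] One has to raise the index of accessibility of a $\V$-category. In \cite[Theorem~3.25]{LT} this is deduced from the ordinary raising theorem, by way of conically accessible $\V$-categories, enriched Gabriel--Ulmer duality, and a lemma on intersections of subcategories.
\item[(b)] Three of the implications then need substantial arguments of their own. For $(3)\Rightarrow(1)$ the class is presented by a sketch, and models of sketches are shown to be accessible using the intersection lemma and the reflectivity of orthogonality classes \cite[Proposition~4.30, Theorem~4.4]{LT}. The implications $(2)\Rightarrow(1)$ and $(1)\Rightarrow(3)$ are proved separately \cite[Propositions~4.23 and~4.29]{LT}.
\end{enumerate}

Here we observe that raising the index is the special case of $(3)\Rightarrow(1)$ in which no condition is imposed, provided that this implication is proved with arbitrarily large indices. That stronger form has a direct proof. Inside a presheaf $\V$-category, both $\K$ and its virtual orthogonality classes are defined by the bijectivity of a single natural map of sets, and bijectivity survives the passage to a Skolem hull. Once the index can be raised, $(1)\Rightarrow(2)$ is immediate. We close the cycle with a direct proof of $(2)\Rightarrow(3)$, carried out in $\K$ itself.

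Thus the sketches, the reflectivity theorem, the intersection lemma, the duality, and the theories of ordinary and of conical accessibility all drop out. Apart from the calculus of weighted colimits, we quote only elementary facts about locally presentable categories, and these are listed in Section~\ref{enriched}. The ideas we have borrowed are identified in Remarks~\ref{credit-hull}, \ref{credit-inv}, and~\ref{credit-chain}.

Section~\ref{back} contains the lemma about sets and fixes the enriched terminology. In Section~\ref{acc} we prove that subcategories defined by invertibility conditions are accessible. The virtual notions and the theorem itself are treated in Section~\ref{results}.

\section{Background notions}\label{back}

\subsection{A result on directed colimits of sets}

The following lemma contains the only counting argument in the paper.

\begin{lema}\label{hull}
Let $\lambda$ be a regular cardinal and $\mu$ an infinite cardinal with $\mu^\lambda=\mu$. Let $I$ be a $\lambda$-directed poset, and $(\theta_i\colon F_i\to G_i)_{i\in I}$ a natural transformation between diagrams of sets of cardinality at most $\mu$. Call $S\subseteq I$ {\em good} if it is $\lambda$-directed, $|S|\leq\mu$, and $\colim_{i\in S}\theta_i$ is bijective.

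If $\colim_{i\in I}\theta_i$ is bijective, then every $S_0\subseteq I$ with $|S_0|\leq\mu$ is contained in a good subset.
\end{lema}
\begin{proof}
The hypotheses allow us to choose:
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(i)] for each subset of $I$ of cardinality less than $\lambda$, an upper bound;
\item[(ii)] for each $i$ and $y\in G_i$, an index $j\geq i$ such that the image of $y$ in $G_j$ lies in the image of $\theta_j$;
\item[(iii)] for each $i$ and $x,x'\in F_i$ with $\theta_ix=\theta_ix'$, an index $j\geq i$ such that $x$ and $x'$ have the same image in $F_j$.
\end{enumerate}
For $S\subseteq I$, let $S'$ consist of $S$ and all the indices chosen for its subsets and its elements. If $|S|\leq\mu$ then $|S'|\leq\mu^\lambda=\mu$. Put $S_\xi=(\bigcup_{\eta<\xi}S_\eta)'$ for $0<\xi<\lambda$, and $S=\bigcup_{\xi<\lambda}S_\xi$. Then $|S|\leq\mu$, and $S'=S$ since $\lambda$ is regular.

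By (i) the poset $S$ is $\lambda$-directed, and by (ii) the map $\colim_{i\in S}\theta_i$ is surjective. Two elements which this map identifies can be represented, for some $i\in S$, by $x,x'\in F_i$ with $\theta_ix=\theta_ix'$; so they are equal by (iii).
\end{proof}

\begin{obs}\label{credit-hull}
This is the Skolem hull construction from the downward L\"owenheim--Skolem theorem. With clause (i) alone it is the familiar step in raising the index of an ordinary accessible category; see \cite[Section~2.3]{MP89} and \cite[2.11--2.13]{AR94}.
\end{obs}

\subsection{Background on enriched categories}\label{enriched}

Throughout, $\V$ is a symmetric monoidal closed category whose underlying category $\V_0$ is locally presentable. There is then a regular cardinal $\alpha_0$ such that, for all regular $\alpha\geq\alpha_0$, the category $\V_0$ is locally $\alpha$-presentable and its $\alpha$-presentable objects include the unit and are closed under $\otimes$ \cite[2.4]{KL01}. The letters $\alpha,\beta,\lambda$ will stand for regular cardinals $\geq\alpha_0$.

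A {\em weight} is a $\V$-functor from a small $\V$-category to $\V$; we write $M*T$ and $\{N,T\}$ for weighted colimits and limits. We use their calculus \cite[Chapters~3 and~4]{Kel82} freely. In particular $M*T$ is cocontinuous in each variable, and for $E\colon\D\to\C$ between small $\V$-categories
\begin{equation}\label{lan}
(\Lan_{E^{op}}M)*T\cong M*TE,
\end{equation}
where each side exists if the other does.

\begin{Def}[\cite{Kel82b}]
A weight $N\colon\E\to\V$ is {\em $\alpha$-small} when $\E$ has fewer than $\alpha$ objects, and the homs of $\E$ and the values of $N$ are $\alpha$-presentable in $\V_0$. A weight $M\colon\C^{op}\to\V$ is {\em $\alpha$-flat} when $M*-\colon[\C,\V]\to\V$ is $\alpha$-continuous; that is, when the comparison
\begin{equation}\label{comparison}
c_{M,N,T}\colon M*\{N,T\}\longrightarrow\{N,M*T\}
\end{equation}
is invertible for every $\alpha$-small $N\colon\E\to\V$ and every $T\colon\E\otimes\C\to\V$. A colimit is {\em $\alpha$-flat} when its weight is.
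\end{Def}

Clearly $\beta$-flat implies $\alpha$-flat for $\beta\geq\alpha$. We shall use the following standard facts.
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(F1)] In an ordinary locally $\lambda$-presentable category, the $\lambda$-presentable objects form an essentially small strong generator closed under $\lambda$-small colimits, and every object is a $\lambda$-directed colimit of them. Every object is $\beta$-presentable for all large $\beta$ \cite[Chapter~1]{AR94}.
\item[(F2)] For small $\C$, the category $[\C,\V]_0$ is locally $\lambda$-presentable \cite[Section~3]{Kel82b}. Its colimits are the conical colimits of $[\C,\V]$, and are formed pointwise.
\item[(F3)] Conical $\lambda$-directed colimits are $\lambda$-flat \cite[Section~4]{Kel82b}.
\item[(F4)] If $N$ is $\alpha$-small, then $[\E,\V](N,-)=\{N,-\}$ preserves $\alpha$-flat colimits. Every weight is $\beta$-small for all large $\beta$.
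\end{enumerate}
The first half of (F4) is just the invertibility of \eqref{comparison}, read as a property of $N$. The second half follows from (F1).

\begin{Def}
A $\V$-functor $F\colon\A\to\V$ is {\em small} when it is a small weighted colimit of representables. It is {\em supported on} a small full subcategory $\D\subseteq\A$ when the canonical map
\begin{equation}\label{support}
\int^{D\in\D}\A(D,A)\otimes FD\longrightarrow FA
\end{equation}
is invertible for every $A\in\A$.
\end{Def}

A $\V$-functor supported on some $\D$ is visibly small. Conversely, a small colimit of representables is supported on {\em every} small full $\D$ containing the representing objects. Indeed, each of those representables is supported on $\D$ by Yoneda, and both sides of \eqref{support} are cocontinuous in $F$.

\section{Accessible \texorpdfstring{$\V$}{V}-categories}\label{acc}

\subsection{Bases}

We work with the notion of accessibility of \cite{BQR98,LT}. It is convenient to have a name for the subcategories which witness it.

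\begin{Def}
Let $\K$ have $\alpha$-flat colimits. An {\em $\alpha$-base} of $\K$ is a small full subcategory $\G$ such that $\K(X,-)$ preserves $\alpha$-flat colimits for all $X\in\G$, and each object of $\K$ is an $\alpha$-flat colimit of a diagram in $\G$. If one exists then $\K$ is {\em $\alpha$-accessible}, and {\em accessible} means $\alpha$-accessible for some $\alpha$.

A $\V$-functor is {\em accessible} when, for some $\alpha$, its domain has $\alpha$-flat colimits and it preserves them. A full subcategory is {\em accessibly embedded} when its inclusion is accessible.
\end{Def}

The next lemma is well known (compare \cite[Propositions~3.9 and~3.10]{LT}); we include its proof.

\begin{lema}\label{nerve}
Let $H\colon\G\hookrightarrow\K$ be an $\alpha$-base, and define $R\colon\K\to[\G^{op},\V]$ by $RY=\K(H-,Y)$. Then:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $R$ is fully faithful and preserves $\alpha$-flat colimits, and $Y\cong RY*H$ canonically;
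\item the essential image of $R$ consists of the $\alpha$-flat weights;
\item $\K(X,-)$ is accessible for every $X\in\K$.
\end{enumerate}
\end{lema}
\begin{proof}
$(1)$. That $R$ preserves $\alpha$-flat colimits is part of the definition of a base. The map $\K(Y,Z)\to[\G^{op},\V](RY,RZ)$ is invertible for $Y\in\G$ by Yoneda, and both sides turn $\alpha$-flat colimits in $Y$ into limits. So it is always invertible. This says both that $R$ is fully faithful and that $Y\cong RY*H$.

$(2)$. Write $Y\cong M*HK$ with $M$ an $\alpha$-flat weight and $K$ a diagram in $\G$. Then $RY\cong M*RHK$, where $RH$ is the Yoneda embedding. Hence $RY*T\cong M*TK$, which is $\alpha$-continuous in $T\in[\G,\V]$. Conversely, if $M\colon\G^{op}\to\V$ is $\alpha$-flat, then $M\cong M*RH\cong R(M*H)$.

$(3)$. Apply (F4) to $\K(X,-)\cong[\G^{op},\V](RX,R-)$.
\end{proof}

\subsection{Inverters}

\begin{Def}
Let $\Phi$ be a (small) set of $\V$-natural transformations between $\V$-functors $\K\to\V$. Its {\em inverter} $\Inv(\Phi)$ is the full subcategory of those $Y\in\K$ such that $\varphi_Y$ is invertible for all $\varphi\in\Phi$.
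\end{Def}

We start with inverters in presheaf $\V$-categories, where Lemma~\ref{hull} applies directly.

\begin{prop}\label{inv-presheaf}
Let $\L=[\G^{op},\V]$ with $\G$ small, and let $\Phi$ be a set of $\V$-natural transformations between accessible $\V$-functors $\L\to\V$. Then $\Inv(\Phi)$ is accessibly embedded in $\L$, and is $\beta$-accessible for arbitrarily large $\beta$.
\end{prop}
\begin{proof}
Take $\lambda$ such that the domain and codomain of each $\varphi\in\Phi$ preserve $\lambda$-flat colimits. Then $\Inv(\Phi)$ is closed in $\L$ under $\lambda$-flat colimits.

Let $U$ range over representatives of the $\lambda$-presentable objects of $\V_0$. The formula
$$\theta_M=\coprod_{\varphi\in\Phi}\coprod_U\V_0(U,\varphi_M)$$
defines a natural transformation $\theta\colon F\to G$ between ordinary functors $\L_0\to\Set$, and these preserve $\lambda$-directed colimits by (F3). As the objects $U$ form a strong generator, $M$ lies in $\Inv(\Phi)$ exactly when $\theta_M$ is bijective.

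Up to isomorphism, $\L_0$ has only a set of $\lambda$-presentable objects $X$. So for any sufficiently large $\kappa\geq\lambda$, if we put $\mu=2^\kappa$ and $\beta=\mu^+$, each such $X$ is a $\beta$-small weight with $|FX|,|GX|\leq\mu$. Note that $\mu^\lambda=\mu$. Let $\B$ be a small full subcategory representing the $\beta$-small weights in $\Inv(\Phi)$. We claim that $\B$ is a $\beta$-base of $\Inv(\Phi)$. Since $\beta$-flat colimits in $\Inv(\Phi)$ are formed as in $\L$, the objects of $\B$ have the required preservation property by (F4).

Given $M\in\Inv(\Phi)$, write it as a $\lambda$-directed colimit $\colim_{i\in I}M_i$ of $\lambda$-presentable objects of $\L_0$. Since $\colim_{i\in I}\theta_{M_i}\cong\theta_M$ is bijective, Lemma~\ref{hull} applies to $(\theta_{M_i})_{i\in I}$. For good $S\subseteq I$ put $M_S=\colim_{i\in S}M_i$. This weight is $\beta$-small by (F1), because $|S|<\beta$. It lies in $\Inv(\Phi)$, because $S$ is $\lambda$-directed and so $\theta_{M_S}\cong\colim_{i\in S}\theta_{M_i}$. By the lemma, the good subsets form a $\beta$-directed poset under inclusion, with union $I$. Therefore
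$$M\cong\colim_{S\text{ good}}M_S,$$
and by (F3) this is a $\beta$-flat colimit of objects of $\B$.
\end{proof}

To pass to an arbitrary accessible $\V$-category, we note that flatness is itself a condition of this kind.

\begin{lema}\label{flat-inv}
The $\alpha$-flat weights in $\L=[\G^{op},\V]$ form the inverter of a set $\Psi$ of $\V$-natural transformations between accessible $\V$-functors $\L\to\V$.
\end{lema}
\begin{proof}
By (F4), both sides of \eqref{comparison} preserve $\alpha$-flat colimits in $M$, and also in $T$. Let $\Psi$ consist of the transformations $c_{-,N,T}$, where $N\colon\E\to\V$ is $\alpha$-small and $T$ is $\alpha$-presentable in $[\E\otimes\G,\V]_0$; up to isomorphism there is only a set of these. An arbitrary $T$ is an $\alpha$-directed colimit of $\alpha$-presentable objects $T_i$, and then $c_{M,N,T}\cong\colim_i c_{M,N,T_i}$ by (F3). So $M$ is $\alpha$-flat if and only if it lies in $\Inv(\Psi)$.
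\end{proof}

\begin{teo}\label{inv}
Let $\K$ be accessible, and let $\Phi$ be a set of $\V$-natural transformations between small $\V$-functors $\K\to\V$. Then $\Inv(\Phi)$ is accessibly embedded in $\K$, and is $\beta$-accessible for arbitrarily large $\beta$.
\end{teo}
\begin{proof}
By Lemmas~\ref{nerve} and~\ref{flat-inv} we may identify $\K$ with $\Inv(\Psi)\subseteq\L=[\G^{op},\V]$. For $\varphi\in\Phi$, choose a small full $\D\subseteq\K$ on which its domain and codomain are both supported, and put
$$\bar\varphi_M=\int^{D\in\D}\L(D,M)\otimes\varphi_D\qquad(M\in\L).$$
The restriction of $\bar\varphi$ to $\K$ is isomorphic to $\varphi$. Its domain and codomain are small colimits of the $\V$-functors $\L(D,-)$, and so are accessible by (F4). Thus
$$\Inv(\Phi)=\Inv\big(\Psi\cup\{\bar\varphi\mid\varphi\in\Phi\}\big),$$
and Proposition~\ref{inv-presheaf} applies. For large $\lambda$, both $\Inv(\Phi)$ and $\K$ are closed in $\L$ under $\lambda$-flat colimits, so the former is accessibly embedded in the latter.
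\end{proof}

In particular the index of accessibility can be raised:

\begin{cor}\label{raise}
If $\K$ is accessible, then any set of its objects is contained in a $\beta$-base, for arbitrarily large $\beta$.
\end{cor}
\begin{proof}
Taking $\Phi=\emptyset$, we see that $\K$ has a $\beta$-base for arbitrarily large $\beta$. Once $\beta$ is large enough, Lemma~\ref{nerve}(3) allows us to add the given objects to that base.
\end{proof}

\begin{obs}\label{credit-inv}
For ordinary categories, the accessibility of inverters is a case of the limit theorem of Makkai and Par\'e \cite[Theorem~5.1.6]{MP89}. See also \cite[Theorem~2.14]{Low}, and \cite{Pos24} for direct arguments which go back to Ulmer. The enriched limit theorem is proved in \cite[Section~5]{LT} by means of sketches. Lemma~\ref{flat-inv} takes the place of the sketch for flat weights in \cite[Proposition~4.3]{LT}. The raising theorem \cite[Theorem~3.25]{LT} is more precise than Corollary~\ref{raise}, in that it allows any $\beta$ sharply greater than the original index, but the characterization theorem does not involve such a bound.
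\end{obs}

\section{The main results}\label{results}

In this section $\K$ is an accessible $\V$-category and $J\colon\A\hookrightarrow\K$ is a replete full subcategory. As usual, a general fully faithful $\V$-functor is treated by passing to its essential image.

\subsection{Virtual reflectivity}

\begin{Def}[{\cite[Definition~4.11]{LT}}]
The subcategory $\A$ is {\em virtually reflective} when $\K(X,J-)\colon\A\to\V$ is small for every $X\in\K$.
\end{Def}

\begin{prop}\label{one-two}
If $\A$ is accessible and accessibly embedded, then it is virtually reflective.
\end{prop}
\begin{proof}
By Lemma~\ref{nerve}(3), the $\V$-functor $F=\K(X,J-)$ preserves $\beta$-flat colimits for all large $\beta$. By Corollary~\ref{raise} there is such a $\beta$ for which $\A$ has a $\beta$-base $H\colon\D\hookrightarrow\A$. Then $F$ preserves the $\beta$-flat colimits $A\cong\A(H-,A)*H$ of Lemma~\ref{nerve}. This says that \eqref{support} is invertible, and so $F$ is small.
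\end{proof}

\subsection{Virtual orthogonality}

\begin{Def}[{\cite[Definitions~4.26 and~4.27]{LT}}]
A {\em virtual orthogonality class} in $\K$ is the inverter of a set of $\V$-natural transformations of the form $f\colon P\to\K(X,-)$, with $X\in\K$ and $P\colon\K\to\V$ small.
\end{Def}

\begin{obs}
Lack and Tendas phrase this in the free completion $Z\colon\K\to\P^\dagger\K$, which is the opposite of the $\V$-category of small $\V$-functors $\K\to\V$. There $f$ is a morphism $ZX\to P$, and they ask that $\P^\dagger\K(f,ZA)$ be invertible. By Yoneda this map is $f_A$, so the two definitions agree. For $\V=\Set$ both virtual notions were anticipated by Guitart and Lair; see \cite[Remarks~4.13 and~4.28]{LT}.
\end{obs}

\begin{prop}\label{two-three}
If $\A$ is accessibly embedded and virtually reflective, then it is a virtual orthogonality class.
\end{prop}
\begin{proof}
\textsc{The conditions.} Let $\A$ have, and $J$ preserve, $\lambda$-flat colimits. For $X\in\K$ there is a set $\D_X$ of objects of $\A$ such that $\K(X,J-)$ is supported on every small full subcategory of $\A$ containing $\D_X$. Using Corollary~\ref{raise}, choose recursively for $i<\lambda$ a $\beta_i$-base $\C_i$ of $\K$, with $\beta_i\geq\lambda$, which contains $\C_j$ and $\D_X$ for all $j<i$ and $X\in\C_j$. Form the small full subcategories $\C=\bigcup_{i<\lambda}\C_i$ and $\D=\C\cap\A$, and name the inclusions
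$$E_i\colon\C_i\hookrightarrow\C,\qquad E\colon\D\hookrightarrow\C,\qquad H\colon\C\hookrightarrow\K.$$
Let $\Phi$ consist of the transformations
$$f_X\colon\int^{D\in\D}\K(D,-)\otimes\K(X,D)\longrightarrow\K(X,-)\qquad(X\in\C)$$
given by composition. Their domains are small, so it suffices to prove that $\A=\Inv(\Phi)$. For $X\in\C$ we have $\D_X\subseteq\D$, so $\K(X,J-)$ is supported on $\D$. This says precisely that $\A\subseteq\Inv(\Phi)$. For the converse, fix $Y\in\Inv(\Phi)$ and put $W=\K(H-,Y)\colon\C^{op}\to\V$.

\textsc{A flat colimit over $\C$.} We show that $W$ is $\lambda$-flat and $W*H\cong Y$. Let $W_i$ be the restriction of $W$ to $\C_i$. By Lemma~\ref{nerve}, it is $\lambda$-flat and $W_i*HE_i\cong Y$ canonically. The weights $\Lan_{E_i^{op}}W_i$ form a chain with a cocone to $W$. At an object $X\in\C_j$, the legs of this cocone are invertible for all $i\geq j$, by Yoneda. So $W$ is the colimit of the chain, and \eqref{lan} gives
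$$W*T\cong\colim_{i<\lambda}\,(W_i*TE_i),$$
naturally in $T$, whenever the right-hand side exists. Letting $T$ vary in $[\C,\V]$, we see that $W*-$ is a $\lambda$-directed colimit of $\lambda$-continuous $\V$-functors, so $W$ is $\lambda$-flat by (F3). For $T=H$ the chain on the right is constant at $Y$, so $W*H\cong Y$.

\textsc{A flat colimit over $\D$.} Let $M$ be the restriction of $W$ to $\D$. The invertibility of $(f_X)_Y$ for all $X\in\C$ says that $\Lan_{E^{op}}M\cong W$. Since $E$ is fully faithful, \eqref{lan} gives
$$M*T\cong M*(\Ran_ET)E\cong W*\Ran_ET,$$
naturally in $T\in[\D,\V]$. The right adjoint $\Ran_E$ is continuous and $W$ is $\lambda$-flat, so $M$ is $\lambda$-flat. Finally, by \eqref{lan} once more,
$$Y\cong W*H\cong M*HE$$
is a $\lambda$-flat colimit of a diagram in $\A$. Hence $Y\in\A$.
\end{proof}

\begin{obs}\label{credit-chain}
Three ingredients of this proof come from Lack and Tendas. A recursion of length $\lambda$ which absorbs the virtual reflections occurs in \cite[Proposition~4.23]{LT}; the maps $f_X$ are the units used in \cite[Proposition~4.29]{LT}; and the passage from the flatness of $W$ to that of $M$ is \cite[Lemma~2.7]{LT22}. The difference here is that $\C$ is a union of bases, where theirs is closed under $\lambda$-small colimits in a locally presentable $\V$-category. This lets us stay in $\K$, and we reach orthogonality without first showing that $\A$ is accessible. Proposition~\ref{one-two} is argued as in \cite[Propositions~4.9 and~4.20]{LT}. For the ordinary analogue, with solution sets in place of virtual reflections, see \cite[Theorem~2.53]{AR94} and \cite{HM94}.
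\end{obs}

\subsection{The characterization theorem}

It remains to put the pieces together. The proof also shows that the representability of the codomains plays no role in the definition of a virtual orthogonality class, and we record this as a fourth condition.

\begin{teo}\label{main}
Let $\A$ be a replete full subcategory of an accessible $\V$-category $\K$. Then these conditions on $\A$ are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item it is accessibly embedded in $\K$, and is itself accessible;
\item it is accessibly embedded in $\K$, and is virtually reflective there;
\item it is a virtual orthogonality class in $\K$;
\item it is the inverter of a set of $\V$-natural transformations between small $\V$-functors $\K\to\V$.
\end{enumerate}
\end{teo}
\begin{proof}
Proposition~\ref{one-two} gives $(1)\Rightarrow(2)$, and Proposition~\ref{two-three} gives $(2)\Rightarrow(3)$. Representables are small, whence $(3)\Rightarrow(4)$. Finally, Theorem~\ref{inv} gives $(4)\Rightarrow(1)$.
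\end{proof}

\begin{obs}
The accessibility of the $\V$-category of models of a sketch \cite{BQR98}, on which the original proof depends, is also an instance of Proposition~\ref{inv-presheaf}. A $\V$-functor $F\colon\B\to\V$ is a model when a set of comparison maps $FB\to\{N,FH\}$ and $M*FK\to FC$ are invertible, and the domains and codomains of these maps are accessible in $F$ by (F4).
\end{obs}

\end{document}
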